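\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\OO}{O}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\allowdisplaybreaks
\begin{document}

\title{Isoperimetric problem on products of two spheres\\ in dimensions up to seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isoperimetric problem is studied on the products $\Sp^{n}\times\Sp^{m}$ of
round spheres of arbitrary radii and on $\Sp^{n}\times\R^{m}$, for all
$n,m\geqslant2$ with $n+m\leqslant7$. Every isoperimetric region is shown to be
the product of one factor with a geodesic ball in the other, or a rotationally
symmetric topological ball, or the complement of such a ball. The main step is a
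proof that all rotational unduloids in these spaces are unstable.

\vskip 20pt

\noindent Mathematics Subject Classification: 49Q20, 53A10, 53C42.
\end{abstract}

\section{Introduction}\label{Intro}

The regions of least perimeter among those of a given volume are known in very
few Riemannian manifolds.

In simply connected spaces of constant curvature they are geodesic balls. For
spheres and hyperbolic spaces of any dimension this was proved by E.~Schmidt in
1943 \cite{Schmidt}. Products of two such spaces form the next natural class.

In 1989 W.-T.~Hsiang and W.-Y.~Hsiang studied products of hyperbolic and
Euclidean spaces \cite{HH}. They used the rotational symmetry of minimizers to
replace the problem by an ordinary differential equation on a two-dimensional
orbit space.

A compact factor brings a new candidate, the \emph{unduloid}. This is a tube of
constant mean curvature and variable radius around that factor. In 1999
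R.~Pedrosa and M.~Ritor\'e studied products of a circle with a space form
\cite{PR}. They proved that unduloids in $\Sp^{1}\times\R^{m}$ are unstable for
$m\leqslant7$, while for $m\geqslant9$ some of them bound isoperimetric regions.
More detailed information on their stability can be found in the paper of
M.~Koiso and U.~Miyamoto \cite{KM}. In 2004 R.~Pedrosa showed that isoperimetric
regions in $\Sp^{n}\times\R$ are rotational balls and slabs \cite{Pedrosa}. In
these last works one factor is one-dimensional, and the differential equation
has a first integral.

For $\Sp^{n}\times\Sp^{m}$ and $\Sp^{n}\times\R^{m}$ with $n,m\geqslant2$ this
integral is lost, and minimizers have been identified for special volumes.
F.~Morgan and D.~Johnson proved in 2000 that small isoperimetric regions in a
compact manifold are nearly round balls \cite{MJ}. In 2001 F.~Barthe treated
regions of half the total volume in products of spheres \cite{Barthe}.
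J.~Gonzalo P\'erez \cite{Gonzalo}, and M.~Ritor\'e and E.~Vernadakis \cite{RV},
proved that large isoperimetric regions in the product of a closed manifold with
$\R^{m}$ are products with Euclidean balls.

J.~Petean and J.M.~Ruiz pointed out in 2010 that the isoperimetric regions of
$\Sp^{n}\times\R^{m}$ are unknown for $m\geqslant2$ \cite{PeRu1}. In connection
with Yamabe invariants they found lower bounds for the isoperimetric profiles of
$\Sp^{2}\times\R^{2}$, $\Sp^{2}\times\R^{3}$ and $\Sp^{3}\times\R^{2}$
\cite{PeRu1}, \cite{PeRu2}. They also studied rotational hypersurfaces of
constant mean curvature in $\Sp^{n}\times\R^{m}$ and proved the instability of
some noncompact ones \cite{PeRu3}. Further estimates for products were obtained
by J.M.~Ruiz and A.~V\'azquez Ju\'arez in 2023 and 2026 \cite{RuVa1},
\cite{RuVa2}.

Here we determine the types of minimizers for all volumes, all radii and all
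$n,m\geqslant2$ with $n+m\leqslant7$. This is the whole range in which the general
regularity theory guarantees smooth boundaries. Every minimizer is a product
region, a rotational ball or the complement of a rotational ball
(theorem~\ref{MainTh}). The result covers, for instance, $\Sp^{3}\times\Sp^{3}$,
$\Sp^{2}\times\Sp^{4}$, $\Sp^{3}\times\Sp^{4}$, $\Sp^{2}\times\Sp^{5}$ and all ten
spaces $\Sp^{n}\times\R^{m}$ in this range.

The reduction by symmetry and the plan of excluding unduloids by the second
variation come from \cite{HH} and \cite{PR}. The new part is a proof of
instability that needs no first integral. We write the second variation for one
test function through the three principal curvatures. Then we add identities of
Bochner type, whose weights depend on the sign of the difference of two
principal curvatures, and make the integrand negative almost everywhere.
Weighted Bochner identities are a familiar tool for semilinear equations, see
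\cite{BV}.

Sections \ref{Facts} and \ref{Reduction} are preparatory. They recall general
facts on isoperimetric regions and reduce the problem to three kinds of plane
curves. In section \ref{Radial} we study the differential equation of an
unduloid, and in section \ref{Instability} we prove that unduloids are unstable.
The classification is deduced in section \ref{Classification}. One elementary
calculation is placed in appendix \ref{App}.

\section{Isoperimetric regions and stable hypersurfaces}\label{Facts}

Let $\Sp^{n}$ be the unit sphere and let $\Q^{m}$ be the complete simply
connected space of constant curvature $K\geqslant0$. Throughout the paper
$$
M=\Sp^{n}\times\Q^{m},\qquad n,m\geqslant2,\qquad n+m\leqslant7,\qquad
k:=n-1,\qquad l:=m-1 .
$$
The normalization of the first radius is only a choice of scale.

A set $\Omega\subset M$ with $0<\vol\Omega<\vol M$ is an \emph{isoperimetric
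region} if it has the least perimeter among sets of the same volume. We use the
following known facts.
\begin{enumerate}
\item Isoperimetric regions in $M$ exist for every volume and are bounded
(see \cite{MorganBook}, \cite{RV}).
\item Since $\dim M\leqslant7$ and the metric is analytic, such a region is, up to a
null set, an open set bounded by a compact embedded real analytic hypersurface
$\Sigma$ of constant mean curvature \cite{MorganReg}.
\item The hypersurface $\Sigma$ is \emph{stable} \cite{BCE}. This means that
$$
\mathcal{I}(f):=\int_{\Sigma}\left(|\nabla f|^{2}-
\left(|\mathrm{II}|^{2}+\Ric(\nu,\nu)\right)f^{2}\right)\geqslant0
$$
for all Lipschitz functions $f$ with $\int_{\Sigma}f=0$. Here $\nu$ is the unit
normal and $\mathrm{II}$ is the second fundamental form.
\end{enumerate}
The Jacobi operator $\mathcal{J}=\Delta+|\mathrm{II}|^{2}+\Ric(\nu,\nu)$
annihilates the normal component of every Killing field.

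The hypersurface $\Sigma$ is connected. Indeed, the function
$|\mathrm{II}|^{2}+\Ric(\nu,\nu)$ is nonnegative. For $K>0$ it is positive
everywhere. For $K=0$ it is positive at a point of each component whose
projection to $\R^{m}$ is farthest from the origin. If there were two components,
a locally constant function of zero mean would violate stability.

\section{Reduction to the orbit space}\label{Reduction}

The next proposition follows from the bisection argument of W.-Y.~Hsiang
(see \cite{HH}, \cite{Ros}). We include the proof.

\begin{proposition}\label{Symmetry}
Every isoperimetric region $\Omega\subset M$ is invariant under the group
$\OO(n)\times\OO(m)$ of isometries of the factors that fix some point of $M$.
\end{proposition}
\begin{proof}
By a mirror we mean the fixed hypersurface in $M$ of a reflection of one factor.
Suppose that a mirror bisects the volume of $\Omega$. Doubling each half of
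$\Omega$ gives two sets of volume $\vol\Omega$, whose perimeters add up to at most
twice the perimeter of $\Omega$. Hence both are isoperimetric. The boundary of
one of them shares an open piece with $\partial\Omega$. These two hypersurfaces
are compact, connected and analytic, so they coincide. Thus $\Omega$ is symmetric
in every bisecting mirror.

A factor of dimension $d$ has $d$ mutually orthogonal bisecting mirrors. In
$\R^{d}$ one translates the coordinate hyperplanes. For a sphere in $\R^{d+1}$ one
chooses their unit normals $e_{1},\dots,e_{d}$ successively. At each step the
difference of the volumes of the two parts is an odd continuous function on a
sphere of positive dimension, so it has a zero.

The product of these $d$ reflections preserves $\Omega$. It interchanges the two
sides of every mirror that contains the intersection of the chosen ones. All
such mirrors therefore bisect $\Omega$, and their reflections generate $\OO(d)$.
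\end{proof}

Let $x$ and $y$ be the distances from the fixed point in the first and the second
factor. The orbit space is the rectangle $0\leqslant x\leqslant\pi$,
$0\leqslant y\leqslant y_{*}:=\pi/\sqrt{K}$, which is a half-strip for $K=0$. The
orbit over an interior point is a product of spheres of dimensions $k$ and $l$.
Their radii are $\sin x$ and
$$
\beta(y)=\frac{\sin(\sqrt{K}\,y)}{\sqrt{K}}\qquad
(\beta(y)=y\ \text{ for }K=0).
$$
We use the following terms, all up to isometry.
\begin{enumerate}
\item A \emph{product region} is the product of a compact factor of $M$ with a
geodesic ball in the other factor.
\item A \emph{rotational ball} is a region $\{x<x_{0},\ y<y(x)\}$ with smooth
boundary of constant mean curvature, where $x_{0}<\pi$ and $y(x)$ decreases
strictly from $y(0)<y_{*}$ to $y(x_{0})=0$. It is star-shaped in normal
coordinates and diffeomorphic to a ball.
\item An \emph{unduloid} over $\Sp^{n}$ is a hypersurface $y=y(x)$,
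$0\leqslant x\leqslant\pi$, of constant mean curvature. Here $y$ is a smooth radial
function on $\Sp^{n}$ with $0<y<y_{*}$ and with $y'<0$ on $(0,\pi)$. For $K>0$
unduloids over the second factor are defined in the same way.
\end{enumerate}

\begin{proposition}\label{ThreeTypes}
An isoperimetric region in $M$ is a product region, a rotational ball, the
complement of a rotational ball, or a region bounded by an unduloid.
\end{proposition}
\begin{proof}
The group $\OO(n)\times\OO(m)$ preserves no line in $\R^{n}\oplus\R^{m}$, so
$\Sigma=\partial\Omega$ contains none of its fixed points. Hence $\Sigma$ projects
onto a connected curve that avoids the corners of the orbit space. This curve is
either closed or meets the sides orthogonally at its two ends. Write
$\nu=s\,\partial_{x}+t\,\partial_{y}$.

Let $\omega$ be a linear coordinate on the unit sphere $\Sp^{k}$. The function
$s\omega$ is the normal component of a Killing field of $\Sp^{n}$, so
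$\mathcal{I}(s\omega)=0$. The Lipschitz function $f=|s|\omega$ has zero mean, and
$\mathcal{I}(f)=\mathcal{I}(s\omega)=0$. By stability $f$ minimizes $\mathcal{I}$
among functions of zero mean, so $\mathcal{J}f$ is constant in the weak sense.
Since $f$ is odd in $\omega$, this constant is zero, and $f$ is smooth.

Thus $|s|$ is a nonnegative solution of a linear second order equation on the
interior of the curve. Any zero would be double. Therefore either $s\equiv0$ or
$s$ has no interior zeros. The same holds for $t$.

If $s\equiv0$ or $t\equiv0$, then $\Omega$ is a product region. Otherwise both
coordinates are strictly monotone along the curve, so it joins two different
sides. Adjacent sides give the boundary of a rotational ball, and opposite sides
give an unduloid.
\end{proof}

\section{Radial equation for unduloids}\label{Radial}

\subsection{Principal curvatures}

Fix an unduloid over $\Sp^{n}$. A prime denotes $d/dx$. Put
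$$
t=\frac1{\sqrt{1+y'^{2}}},\qquad s=-y't,\qquad \tau=\frac{s^{2}}{t^{2}},\qquad
c=\frac1\beta\frac{d\beta}{dy}.
$$
Then $s^{2}+t^{2}=1$ and $\beta^{-2}=K+c^{2}$. On $(0,\pi)$ we have $0<s,t<1$, and
$c$ is strictly increasing.

For the normal $s\,\partial_{x}+t\,\partial_{y}$ the principal curvatures are
$$
\kappa:=s',\qquad s\cot x,\qquad q:=tc,
$$
with multiplicities $1$, $k$ and $l$. Define
$$
\delta:=\kappa-s\cot x,\qquad h:=\kappa+ks\cot x=n\kappa-k\delta .
$$
All these functions are smooth on $[0,\pi]$, and $q$ has at most one zero. The
equation of the unduloid is
\begin{equation}\label{CMC}
h+lq=H,
\end{equation}
where the constant $H$ is the sum of the principal curvatures.

We may and shall assume that $H\geqslant0$. For $K=0$ this follows from (\ref{CMC})
at $x=0$, where $h\geqslant0$ and $q>0$. For $K>0$ the congruent unduloid
$y_{*}-y(\pi-x)$ has the opposite value of $H$.

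Direct differentiation gives
\begin{equation}\label{Deriv}
t'=-\frac{s\kappa}{t},\qquad \frac{\beta'}{\beta}=-\frac{sq}{t^{2}},\qquad
q'=\frac{s}{t^{2}}\left(Kt^{2}+q^{2}-\kappa q\right),\qquad h'=-lq'.
\end{equation}
Moreover, $\delta=h-ns\cot x$ and $(s\cot x)'=\delta\cot x-s$. Hence
\begin{equation}\label{DeltaEq}
\delta'+n\delta\cot x=\Gamma s-\frac{s}{t^{2}}\,lq(q-\kappa),\qquad
\Gamma:=n-lK .
\end{equation}

\subsection{Two inequalities}

\begin{lemma}\label{GammaLemma}
If $l\leqslant3$, then $\Gamma\geqslant0$.
\end{lemma}
\begin{proof}
Put $\theta=l/(n+2)$ and $\xi=\theta\tau$. Consider the Lipschitz function
$D=\delta-\xi\max(q,0)$. We claim that almost everywhere
\begin{equation}\label{DIneq}
D'+nD\cot x\leqslant\Gamma s+\psi D
\end{equation}
for some bounded function $\psi$.

Where $q<0$ we have $h>0$ and $\kappa=(h+kD)/n$. Then $q(q-h/n)>0$, and
(\ref{DIneq}) follows from (\ref{DeltaEq}).

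Where $q>0$ we use
$$
(\tau q)'=\frac{s}{t^{2}}\left((2+\tau)\kappa q+Ks^{2}+\tau q^{2}\right),\qquad
\tau q\cot x=\frac{s}{t^{2}}\,q(\kappa-\delta).
$$
Together with (\ref{DeltaEq}) they give
$$
D'+nD\cot x=\Gamma s-\frac{s}{t^{2}}
\left\{lq^{2}+\xi\kappa q+\theta Ks^{2}+\xi q^{2}-n\theta q\delta\right\}.
$$
Substitute $\delta=D+\xi q$ and $n\kappa=H-lq+k\delta$. Up to a bounded multiple of
$D$, the braces become
$$
\theta Ks^{2}+\frac{\xi Hq}{n}+
q^{2}\left(l+\Bigl(1-\frac ln-n\theta\Bigr)\xi+\frac kn\xi^{2}\right).
$$
For $n\geqslant2$ one has $l/n+n\theta\leqslant l$. So the coefficient of $q^{2}$ is at
least $l-(l-1)\xi+\xi^{2}/2$, which is positive for $l\leqslant3$. This proves
(\ref{DIneq}).

Multiply (\ref{DIneq}) by $\rho=\sin^{n}x\,\exp(-\int_{0}^{x}\psi)$ and integrate
over $[0,\pi]$. The result is $0\leqslant\Gamma\int_{0}^{\pi}\rho s\,dx$.
\end{proof}

\begin{lemma}\label{ZLemma}
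Let $l\leqslant3$. At every point of $(0,\pi)$ where $\delta<0$ and $q\geqslant0$,
$$
Z:=lq\Bigl(q-\frac hn\Bigr)-\Gamma t^{2}\leqslant0 .
$$
\end{lemma}
\begin{proof}
By (\ref{Deriv}) and (\ref{DeltaEq}),
\begin{equation}\label{ZEq}
\left(\sin^{n}x\;\beta^{kl/n}\,\delta\right)'
=-\sin^{n}x\;\beta^{kl/n}\,\frac{sZ}{t^{2}} .
\end{equation}
Write $Z/t^{2}=l\Theta/n-\Gamma$, where
$$
\Theta=\frac{q(nq-h)}{t^{2}}=(n+l)c^{2}-\frac{Hc}{t},\qquad
\Theta'=\frac{s}{t^{4}}\Bigl[\bigl(2(n+l)q-H\bigr)(Kt^{2}+q^{2})-Hq\kappa\Bigr].
$$
If $q>0$, $\Theta>0$ and $\delta<0$, then $H<(n+l)q$ and $\kappa<h/n<q$. In this
case $\Theta'>0$.

Suppose that $\delta<0$, $q\geqslant0$ and $Z>0$ at a point $x_{1}$. Let
$x_{2}\leqslant\pi$ be the right end of the component of $\{\delta<0\}$ containing
$x_{1}$. Lemma \ref{GammaLemma} gives $\Theta(x_{1})>0$. Hence $q>0$ at $x_{1}$, and
also to the right of it. By the previous paragraph $\Theta$ increases on
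$[x_{1},x_{2})$, so $Z>0$ there. By (\ref{ZEq}) the function
$\sin^{n}x\,\beta^{kl/n}\delta$ is negative and decreasing on this interval. But
it vanishes at $x_{2}$, a contradiction.
\end{proof}

\section{Instability of unduloids}\label{Instability}

\begin{theorem}\label{InstabTh}
Let $n,m\geqslant2$, $n+m\leqslant7$ and $K\geqslant0$. Then no unduloid in
$\Sp^{n}\times\Q^{m}$ is stable.
\end{theorem}

An unduloid over the second factor becomes one over the first after exchanging
the factors and rescaling. So it is enough to treat the unduloid of section
\ref{Radial}. Suppose that it is stable.

\subsection{Integral identities}

Let $d\mu=\sin^{k}x\,dx$. Since $(s\sin^{k}x)'=h\sin^{k}x$, we have
\begin{equation}\label{Parts}
\int_{x_{1}}^{x_{2}}(hB+sB')\,d\mu=0
\end{equation}
for every smooth function $B$ such that $sB\sin^{k}x$ vanishes at $x_{1}$ and
$x_{2}$. Integrals without limits are taken over $[0,\pi]$.

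Define constants $j$, $\varepsilon=2j+2-l$ and $b=l-j^{2}$ by the table
$$
\begin{array}{c|cccc}
l & 1 & 2 & 3 & 4\\ \hline
j & 0 & 0 & 1/2 & 1\\
\varepsilon & 1 & 0 & 0 & 0\\
b & 1 & 2 & 11/4 & 3
\end{array}
$$
Put $R=\beta^{\varepsilon}/t$ and $d\eta=R\tau\,d\mu$. By (\ref{Deriv}),
\begin{equation}\label{RDeriv}
R'=R\,\frac{s}{t^{2}}(\kappa-\varepsilon q).
\end{equation}

\begin{proposition}\label{TestProp}
For a stable unduloid $\int F_{0}\,d\eta\geqslant0$, where
$$
F_{0}=(2-l)hq-\kappa H-lKs^{2}-b\tau q^{2}.
$$
\end{proposition}
\begin{proof}
For a linear coordinate $\omega$ on $\Sp^{l}$ the function $t\omega$ is the normal
component of a Killing field. Hence $\mathcal{J}t=lt/\beta^{2}$. Up to a constant
factor the area element is $\beta^{l}t^{-1}d\mu$. Thus for $u=u(x)$ the value
$\mathcal{I}(tu)$ is a positive multiple of
$$
\int\left(\beta^{l}t^{3}u'^{2}-l\beta^{l-2}tu^{2}\right)d\mu .
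$$
Define $u$ by $\beta^{l}t^{3}u'=-s\beta^{j}$, with the additive constant chosen so
that $tu$ has zero mean on $\Sigma$. Put $T=\int\beta^{l}t^{3}u'^{2}d\mu>0$.
Stability gives $\int l\beta^{l-2}tu^{2}d\mu\leqslant T$. By (\ref{Parts}) and the
Cauchy--Schwarz inequality,
$$
T=-\int s\beta^{j}u'\,d\mu=\int\beta^{j}(h-j\tau q)u\,d\mu\leqslant
\left(\frac1l\int R(h-j\tau q)^{2}d\mu\right)^{1/2}T^{1/2}.
$$
On the other hand $T=\int\beta^{-2}d\eta$. Therefore
\begin{equation}\label{Dual}
\int Rh^{2}d\mu+\int\left(-2jhq+j^{2}\tau q^{2}-l\beta^{-2}\right)d\eta\geqslant0 .
\end{equation}
Identity (\ref{Parts}) with $B=Rh$ gives
$$
\int Rh^{2}d\mu=\int\left(l(Kt^{2}+q^{2}-\kappa q)-h(\kappa-\varepsilon q)\right)d\eta .
$$
Insert this into (\ref{Dual}) and use
$Kt^{2}+q^{2}-\beta^{-2}=-Ks^{2}-\tau q^{2}$.
\end{proof}

We now produce two kinds of functions with zero integral. First take
$B=Rqs^{2}/t$ in (\ref{Parts}). It follows that
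$$
F_{1}=t\left(hq+Ks^{2}+(1-\varepsilon)\tau q^{2}\right)+(t+t^{-1})\kappa q
$$
has zero $\eta$-integral over each of the sets $\{q>0\}$ and $\{q<0\}$.

Next let $\Lambda$ be a polynomial in $t$, and put $L=\Lambda-t\,d\Lambda/dt$. Take
$B=-R\Lambda\delta$ in (\ref{Parts}), and use (\ref{DeltaEq}), (\ref{RDeriv}) and
$h-ns\cot x=\delta$. It follows that
$$
F_{2}[\Lambda]=\Lambda\left(lq(q-\kappa)-\Gamma t^{2}-\frac{\delta^{2}}{\tau}
+\varepsilon\delta q\right)-L\kappa\delta
$$
has zero $\eta$-integral over $[0,\pi]$ and over each component of $\{\delta<0\}$.
The density $F_{2}[\Lambda]R\tau$ is bounded. So the integrals over
$\{\delta<0\}$ and over $\{\delta\geqslant0\}$ vanish separately.

Consequently the function
$$
F=F_{0}+GF_{1}+F_{2}[\Lambda]
$$
satisfies
\begin{equation}\label{Positive}
\int F\,d\eta\geqslant0 .
\end{equation}
Here the constant $G$ may depend on the sign of $q$, and the polynomial $\Lambda$
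may depend on the sign of $\delta$. We shall choose them so that $F<0$ at all
points of $(0,\pi)$ with $q\ne0$. This will prove theorem \ref{InstabTh}.

Put
$$
\vartheta=2-l+Gt,\qquad P=n\vartheta+G(t+t^{-1})-l,\qquad
\tilde b=b-(1-\varepsilon)Gt .
$$
Then
\begin{equation}\label{FirstForm}
F=\vartheta hq-\kappa\left(H-G(t+t^{-1})q\right)-\tilde b\tau q^{2}
-(l-Gt)Ks^{2}+F_{2}[\Lambda].
\end{equation}
The substitutions $h=n\kappa-k\delta$ and $H=h+lq$ turn this into
\begin{align}
F&=\mathcal{F}-\Lambda\Gamma t^{2}-(l-Gt)Ks^{2},\label{SecondForm}\\
\mathcal{F}&:=-n\kappa^{2}+(k-L)\kappa\delta-\frac{\Lambda}{\tau}\delta^{2}
+(P-l\Lambda)\kappa q+(\varepsilon\Lambda-k\vartheta)\delta q
+(l\Lambda-\tilde b\tau)q^{2}.\notag
\end{align}

From now on $r:=1-t$. We shall use the constants
$$
\sigma_{0}=\frac{4-l}{l(n+2)}\geqslant0,\qquad
C=l-2+l\sigma_{0}=\frac{(l-2)n+l}{n+2}<l
$$
and the polynomials
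$$
\Lambda_{-}=k\Bigl(1-\frac34t\Bigr),\qquad \Lambda_{+}=r\Lambda_{-}.
$$
For $\Lambda_{-}$ one has $L=k$, and for $\Lambda_{+}$ one has
$L=k(1-\frac34t^{2})$. The following algebraic fact is proved in appendix
\ref{App}.

\begin{lemma}\label{FormLemma}
Let $l\geqslant2$, $G=C$, $\Lambda=\Lambda_{+}$ and $0<t<1$. Then
$$
\mathcal{F}+k\sigma_{0}t^{2}\delta\,(n\kappa-k\delta+lq)
$$
is a negative definite quadratic form in $\kappa,\delta,q$.
\end{lemma}

On the unduloid the added term equals $k\sigma_{0}t^{2}H\delta$.

\subsection{The case $m=5$}

Here $l=4$, $n=2$, $\sigma_{0}=0$ and $C=2$. Take $G=C$ and $\Lambda=\Lambda_{+}$
everywhere. Since $-\Gamma\leqslant4K$, we get
$$
F-\mathcal{F}\leqslant Ks^{2}\left(\frac{4\Lambda_{+}}{\tau}-2\right)
=Ks^{2}\left(\frac{t^{2}(4-3t)}{1+t}-2\right)\leqslant0 .
$$
By lemma \ref{FormLemma}, $F<0$ wherever $q\ne0$. This contradicts
(\ref{Positive}).

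\subsection{The case $m\leqslant4$}

Now $l\leqslant3$, $n\leqslant6-l$, and $\Gamma\geqslant0$ by lemma \ref{GammaLemma}.
Choose
$$
G=\begin{cases}C,&q>0,\\ l,&q<0,\end{cases}\qquad
\Lambda=\begin{cases}
\Lambda_{-},&\delta<0,\\
\Lambda_{+},&\delta\geqslant0,\ l\geqslant2,\\
0,&\delta\geqslant0,\ l=1.
\end{cases}
$$
Then $F\leqslant\mathcal{F}$ by (\ref{SecondForm}).

For $G=C$ one finds $P=Cr(r-nt)/t$. Since
$r(r-nt)^{2}\leqslant\max(1,4n^{2}/27)$, it follows that
\begin{equation}\label{PBound}
\frac{P^{2}}{4n\tau}=\frac{C^{2}r(r-nt)^{2}}{4n(1+t)}\leqslant
C^{2}\max\left(\frac1{4n},\frac n{27}\right)\leqslant\frac b{14}.
\end{equation}
In the last step we used $|C|\leqslant4/7,\ 1/2,\ 5/4$ for $l=1,2,3$ respectively.

Consider the four combinations of signs.

\medskip\noindent
\textbf{1. Let $q>0$ and $\delta\geqslant0$.}
For $l\geqslant2$ we have $H\delta\geqslant0$, and lemma \ref{FormLemma} gives $F<0$.

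For $l=1$ we have $C<0$, so the coefficient of $\kappa$ in (\ref{FirstForm}) is
negative. Since $\kappa\geqslant h/n$, inequality (\ref{PBound}) gives
$$
F\leqslant-\frac{h^{2}}n+\frac{Phq}n-\tau q^{2}\leqslant
\left(\frac{P^{2}}{4n}-\tau\right)q^{2}<0 .
$$

\medskip\noindent
\textbf{2. Let $q>0$ and $\delta<0$.}
Lemma \ref{ZLemma} says that $lq^{2}-\Gamma t^{2}\leqslant lq(\kappa-k\delta/n)$. Put
$U=k\vartheta+(kl/n-\varepsilon)\Lambda_{-}$. From (\ref{SecondForm}) we get
$$
F\leqslant-n\kappa^{2}+P\kappa q-\frac{\Lambda_{-}}{\tau}\delta^{2}-U\delta q
-\tilde b\tau q^{2}\leqslant
\tau q^{2}\left(\frac{P^{2}}{4n\tau}+W(t)-b\right),
$$
where
$$
W(t)=\frac{U^{2}}{4\Lambda_{-}}+(1-\varepsilon)Ct .
$$
The functions $U$ and $\Lambda_{-}>0$ are affine in $t$, so $W$ is convex on
$[0,1]$. Its end values are
$$
W(0)=\frac k4\Bigl(2-l-\varepsilon+\frac{kl}n\Bigr)^{2},\qquad
W(1)=k\Bigl(\frac{4-l}{n+2}+\frac{kl}{4n}-\frac\varepsilon4\Bigr)^{2}
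+(1-\varepsilon)C .
$$
For $2\leqslant n\leqslant6-l$ the largest of these numbers is $16/25$ if $l=1$,
$353/192$ if $l=2$, and $109/50$ if $l=3$. Each is less than $13b/14$. By
(\ref{PBound}), $F<0$.

\medskip\noindent
\textbf{3. Let $q<0$ and $\delta<0$.}
For $\sigma\geqslant0$ add to $\mathcal{F}$ the nonnegative quantity
$\sigma|q|H=\sigma|q|(n\kappa-k\delta+lq)$, and maximize over $\kappa$ and $\delta$.
This gives $F\leqslant Eq^{2}$, where
\begin{align}
E&=l(\Lambda_{-}-\sigma)-\tilde b\tau+\frac{N^{2}}{4n}
+\frac{\bigl(k(\sigma-\vartheta)+\varepsilon\Lambda_{-}\bigr)^{2}\tau}{4\Lambda_{-}},
\label{EDef}\\
N&=n(\sigma-\vartheta)+l\left(1+\Lambda_{-}-t-t^{-1}\right).\notag
\end{align}
We show that $E<0$ for a suitable $\sigma$.

For $l=1$ take $\sigma=7t/4$. The last term of (\ref{EDef}) vanishes, and
$N=-t^{-1}-t/4$. Hence
$$
E\leqslant n+\frac9{64n}-
\left[\Bigl(1+\frac{3n}4\Bigr)t+\Bigl(1-\frac1{4n}\Bigr)t^{-2}\right].
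$$
Apply the inequality
$\alpha_{1}t+\alpha_{2}t^{-2}\geqslant3(\alpha_{1}^{2}\alpha_{2}/4)^{1/3}$. For
$n=2,3,4,5$ the square bracket exceeds $3.3$, $4$, $4.6$, $5.2$ respectively. So
$E<0$.

For $l=2,3$ take $\sigma=2t$. Then $\sigma-\vartheta=(l-2)r$. Using $r+t=1$ we find
$$
tN=-lr^{2}+\bigl(n(l-2)+l(k-1)\bigr)rt-l\Bigl(1-\frac k4\Bigr)t^{2}.
$$
The middle coefficient lies in $[0,2l]$. Hence
$(tN)^{2}\leqslant l^{2}(r^{2}+t^{2})^{2}\leqslant l^{2}(r^{3}+t^{3})$. Also
$\Lambda_{-}=k(r+t/4)\geqslant kr$ and $t^{2}\tau=r(r+2t)$. Therefore
\begin{align*}
-t^{2}E\geqslant{}&\bigl(br+(b-l)t\bigr)r(r+2t)-klrt^{2}
+l\Bigl(2-\frac k4\Bigr)t^{3}\\
&-\frac{l^{2}}{4n}(r^{3}+t^{3})-\frac{k(l-2)^{2}}4r^{2}(r+2t).
\end{align*}
For $l=2$ the right side equals
$$
\Bigl(2-\frac1n\Bigr)r^{3}
+t\left(4r^{2}-2krt+\Bigl(4-\frac k2-\frac1n\Bigr)t^{2}\right).
$$
It is positive, because $k^{2}\leqslant4(4-k/2-1/n)$ for $k=1,2,3$. For $l=3$ we
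have $k\leqslant2$, and the right side is at least
$$
\frac98r^{3}+t\left(\frac{17}4r^{2}-\frac{13}2rt+\frac{27}8t^{2}\right)>0 .
$$

\medskip\noindent
\textbf{4. Let $q<0$ and $\delta\geqslant0$.}
Here $0<l|q|\leqslant h\leqslant n\kappa$. For $l=1$ all terms of (\ref{FirstForm}) are
nonpositive, and the first is negative.

For $l=2,3$ we have $F_{2}[\Lambda_{+}]\leqslant l\Lambda_{+}|q|(|q|+\kappa)$ and
$\vartheta=2t-(l-2)r$. So (\ref{FirstForm}) gives
$$
F\leqslant\left[l\Lambda_{+}+n(l-2)r-l(t+t^{-1})\right]\kappa|q|
+\left[l(\Lambda_{+}-2t)-\tilde b\tau\right]q^{2}.
$$
Since $\Lambda_{+}\leqslant kr$ and $kl+n(l-2)\leqslant3l$, the first bracket is at most
$l(3-4t-t^{-1})<0$. Since $\Lambda_{+}\leqslant\Lambda_{-}$, the second bracket is at
most the quantity (\ref{EDef}) with $\sigma=2t$, which was shown to be negative.

\medskip
Thus $F<0$ wherever $q\ne0$, in contradiction with (\ref{Positive}). Theorem
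\ref{InstabTh} is proved.

\section{Isoperimetric regions in $\Sp^{n}\times\Sp^{m}$ and
$\Sp^{n}\times\R^{m}$}\label{Classification}

\begin{theorem}\label{MainTh}
Let $n,m\geqslant2$ and $n+m\leqslant7$.
\begin{enumerate}
\item In a product $\Sp^{n}\times\Sp^{m}$ of round spheres of arbitrary radii, every
isoperimetric region is a product region, a rotational ball or the complement of
a rotational ball.
\item For $\Sp^{n}\times\R^{m}$ there is a volume $V_{*}\in(0,\infty)$ with the
following property. All isoperimetric regions of volume $V<V_{*}$ are rotational
balls, and all those of volume $V>V_{*}$ are product regions. A region of volume
$V_{*}$ is of one of these two types.
\end{enumerate}
\end{theorem}
\begin{proof}
The boundary of an isoperimetric region is stable, so by theorem \ref{InstabTh}
it is not an unduloid. Proposition \ref{ThreeTypes} now gives the first claim.
For $K=0$ isoperimetric regions are bounded, so only rotational balls and product
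regions remain.

In $\Sp^{n}\times\R^{m}$ the product region of volume $V$ has perimeter
$\gamma V^{1-1/m}$ for a constant $\gamma$. The dilation of $\R^{m}$ by a factor
$\lambda<1$ multiplies volumes by $\lambda^{m}$. It multiplies the area element of
an invariant hypersurface by $\lambda^{m-1}\sqrt{t^{2}+\lambda^{2}s^{2}}$. On the
boundary of a rotational ball $s\not\equiv0$. Hence, if such a ball is
isoperimetric for some volume, its images under these dilations have strictly
smaller perimeter than the product regions of all smaller volumes.

Let $V_{*}$ be the supremum of the volumes of isoperimetric rotational balls. It
is positive, since small geodesic balls have perimeter of order $V^{1-1/(n+m)}$,
which is less than $\gamma V^{1-1/m}$. It is finite, since all isoperimetric
regions of sufficiently large volume are product regions \cite{Gonzalo},
\cite{RV}. This proves the second claim.
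\end{proof}

\begin{remark}
The proof of proposition \ref{ThreeTypes} used only symmetry and stability.
Therefore every compact embedded stable hypersurface of constant mean curvature
in $M$ that bounds an $\OO(n)\times\OO(m)$-invariant region is the boundary of a
product region or of a rotational ball.
\end{remark}

\section{Conclusion}

In $\Sp^{n}\times\Sp^{m}$ and $\Sp^{n}\times\R^{m}$ with $n,m\geqslant2$ and
$n+m\leqslant7$, the isoperimetric problem comes down to comparing the explicit
product regions with the rotational balls. The latter are solutions of one
ordinary differential equation. No other type of minimizer occurs for any volume
or any ratio of radii.

We have not proved that the minimizing ball of a given volume is unique. For two
spheres we have not determined how many times the type of the minimizer changes
as the volume grows. In higher dimensions singular boundaries have to be taken
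into account, and the examples of \cite{PR} suggest that unduloids eventually
become minimizers.

\appendix
\section{The proof of lemma \ref{FormLemma}}\label{App}

For $l\geqslant2$ we have $\varepsilon=0$, $\vartheta=l\sigma_{0}-Cr$ and
$P=Cr(r-nt)/t$. In the variables $\kappa$, $d=kt\delta$ and $c=q/t$, the form of
lemma \ref{FormLemma} is
$$
-n\kappa^{2}+a_{1}\kappa d-a_{2}d^{2}+r(a_{3}\kappa+a_{4}d)c-ra_{5}c^{2},
$$
where
\begin{gather*}
a_{1}=\Bigl(\frac34+n\sigma_{0}\Bigr)t,\qquad
a_{2}=\sigma_{0}+\frac{1-\frac34t}{k(1+t)},\qquad
a_{3}=C(r-nt)-klt\Bigl(1-\frac34t\Bigr),\\
a_{4}=C-l\sigma_{0}(1+t),\qquad
a_{5}=(b-Ct)(1+t)-klt^{2}\Bigl(1-\frac34t\Bigr).
\end{gather*}
By Sylvester's criterion it is negative definite if $4na_{2}-a_{1}^{2}>0$ and
$$
\Pi(t):=(1+t)\left[a_{5}(4na_{2}-a_{1}^{2})
-r\left(a_{2}a_{3}^{2}+a_{1}a_{3}a_{4}+na_{4}^{2}\right)\right]>0 .
$$
The function $4na_{2}-a_{1}^{2}$ is decreasing on $[0,1]$, so it is enough to
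check its value $A$ at $t=1$.

The function $\Pi$ is a polynomial of degree six. Using $r+t=1$, write
$1+t=r+2t$ and
\begin{align*}
(1+t)a_{2}&=\Bigl(\sigma_{0}+\frac1k\Bigr)r+\Bigl(2\sigma_{0}+\frac1{4k}\Bigr)t,\\
a_{3}&=Cr^{2}-k(C+l)rt-\Bigl(nC+\frac{kl}4\Bigr)t^{2},\\
a_{4}&=(l-2)r+(C-2l\sigma_{0})t,\\
a_{5}&=br^{3}+(4b-C)r^{2}t+(5b-3C-kl)rt^{2}+\Bigl(2b-2C-\frac{kl}4\Bigr)t^{3}.
\end{align*}
Multiply out, completing each term to degree six by powers of $r+t$. This gives
$\Pi=\sum_{i=0}^{6}\pi_{i}r^{6-i}t^{i}$ with rational coefficients $\pi_{i}$. There
are six pairs $(n,l)$ with $n,l\geqslant2$ and $n+l\leqslant6$. In the following table
$A$ and $\pi_{i}$ are rounded down to one decimal place.
$$
\begin{array}{c|cc|c|rrrrrrr}
(n,l)&C&\sigma_{0}&A&\pi_{0}&\pi_{1}&\pi_{2}&\pi_{3}&\pi_{4}&\pi_{5}&\pi_{6}\\ \hline
(2,2)&1/2&1/4&1.4&19.6&129.9&296.6&337.1&204.4&65.2&7.1\\
(3,2)&2/5&1/5&1.3&16.6&112.6&241.0&250.3&139.8&49.0&5.8\\
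(4,2)&1/3&1/6&1.3&15.9&108.9&214.5&191.9&89.1&36.4&4.8\\
(2,3)&5/4&1/12&0.8&20.1&140.0&273.3&264.4&143.5&41.9&3.7\\
(3,3)&6/5&1/15&0.6&14.8&105.6&165.9&126.3&59.8&21.9&2.0\\
(2,4)&2&0&0.4&12.0&106.0&132.3&51.5&12.4&8.5&0.8
\end{array}
$$
All values of $A$ and $\pi_{i}$ are positive. Hence both conditions hold for
$0<t<1$, and lemma \ref{FormLemma} follows.

\end{document}
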